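\documentclass{amsart}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ur}{\underline{r}}
\newcommand{\us}{\underline{s}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ue}{\underline{e}}

\begin{document}

\title{Long monotone runs of prime gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the primes up to $x$ contain a strictly increasing run of $\gg\sqrt{\log\log x}$ consecutive gaps, and a strictly decreasing run of the same length. The previous bound in this problem of Erd\H{o}s and Tur\'an was $\log\log\log x$. The proof rests on a pair correlation estimate for a multidimensional sieve weight, uniform in the number of shifts. The same estimate answers the question of Erd\H{o}s and Tur\'an on prescribed rises and falls in the case of four consecutive gaps, and shows that three consecutive gaps occur infinitely often in each of the six possible orders. All results are unconditional.
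\end{abstract}

\maketitle

\section{Introduction}
Let $p_1<p_2<\cdots$ be the primes and put $d_n=p_{n+1}-p_n$. In 1948 Erd\H{o}s and Tur\'an \cite{ET} proved that $d_{n+1}-d_n$ changes sign infinitely often, and asked whether there are arbitrarily long runs
\begin{equation}\label{run}
d_n<d_{n+1}<\dots<d_{n+m-1}.
\end{equation}
Write $\ell^{+}(x)$ for the largest $m$ such that \eqref{run} has a solution with $p_{n+m}\leq x$, and define $\ell^{-}(x)$ in the same way with the inequalities reversed. Banks, Freiberg and Turnage-Butterbaugh \cite{BFT} proved that $\ell^{\pm}(x)\to\infty$, by applying the Maynard--Tao theorem \cite{May} to the shifts $2,4,\dots,2^k$. Using Maynard's uniform form of that theorem \cite{May2}, Shiu \cite{Shiu} obtained infinitely many runs of each kind with
$$m\gg\log\log\log n.$$
To our knowledge this is the best bound on record. Our main result improves it by an exponential.

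\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that the following holds for all large $x$. Let $m\geq2$ be an integer and $\lambda\geq2$ a real number with
\begin{equation}\label{range}
m^2\log\lambda\leq c\log\log x.
\end{equation}
Then each of the following systems is satisfied by some string of consecutive primes $p_n,\dots,p_{n+m}$ in $[x/4,x]$:
\begin{itemize}
\item[(i)] $d_{n+i}>\lambda\, d_{n+i-1}$ for $1\leq i<m$;
\item[(ii)] $d_{n+i-1}>\lambda\, d_{n+i}$ for $1\leq i<m$.
\end{itemize}
In particular,
\begin{equation}\label{sqrtbound}
\ell^{+}(x)\gg\sqrt{\log\log x},\qquad \ell^{-}(x)\gg\sqrt{\log\log x}.
\end{equation}
\end{theorem}

At the other end of the range \eqref{range}, we find $m$ consecutive gaps, for any fixed $m$, with successive ratios exceeding $(\log x)^{c/m^2}$.

The triple logarithm is inherent in the earlier construction. The sieve finds about $\log k$ primes among $k$ shifts $h_1<\dots<h_k$, with no control over which ones. If every subset of the shifts is to have increasing gaps, then $h_{j+1}-h_1>2(h_j-h_1)$ for all $j$, so the diameter is doubly exponential in $m$. Yet the integers between the shifts can be made composite only when the diameter is at most $(\log x)^{1+o(1)}$. We use instead $O(m^2)$ geometrically spaced cells, each holding $e^{O(m)}$ shifts, and show that two primes rarely fall in the same cell. For a fixed number of shifts, the pair correlation bound needed here, and its use to keep primes in separate cells, are due to Banks, Freiberg and Maynard \cite[Section 4]{BFM}. We require such a bound, with an absolute constant, for a number of shifts growing with $x$, and we give a short direct proof.

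Erd\H{o}s and Tur\'an also asked whether the rises and falls of any fixed number of consecutive gaps can be prescribed arbitrarily (see \cite{ET} and the introduction of \cite{Spiro}). Constant patterns are covered by \cite{BFT}. For a rise followed by a fall, see Spiro \cite{Spiro} and the related work of Pintz \cite{Pintz}. Our sieve estimate settles the question for four consecutive gaps.

\begin{proposition}\label{patterns}
For every choice of signs $\epsilon_1,\epsilon_2,\epsilon_3\in\{+1,-1\}$ there are infinitely many $n$ such that
$$\epsilon_i\,(d_{n+i}-d_{n+i-1})>0\qquad(i=1,2,3).$$
Moreover, each of the six strict orderings of $d_n,d_{n+1},d_{n+2}$ occurs for infinitely many $n$.
\end{proposition}

\begin{remark}
We do not determine the true order of $\ell^{\pm}(x)$. If the gaps behaved like independent random variables, it would be $\log x/\log\log x$ (compare \cite{Pittel}), and \eqref{sqrtbound} falls well short of this. We also leave open the general question on sign patterns for five or more gaps.
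\end{remark}

\begin{notation}
The set of primes is $\cP$, and $p$ is always a prime. We write $\mu$, $\varphi$ and $\omega$ for the M\"obius function, Euler's function and the number of distinct prime factors. A finite set of integers is \textsl{admissible} if it misses a residue class modulo every prime. For a tuple $\ur=(r_1,\dots,r_k)$ of positive integers we put $|\ur|=r_1\cdots r_k$. Constants implied by $O$, $\ll$, $\gg$ and $\asymp$ are absolute. The symbol $o(1)$ denotes a quantity tending to zero as $N\to\infty$, uniformly in all other parameters.
\end{notation}

\section{Constructing the weights}\label{sievesection}
\subsection{Preliminaries}
Let $N$ be large and put $L=\log N$. Define
$$E(q)=\max_{z\leq 3N}\ \max_{(a,q)=1}\Big|\pi(z;q,a)-\frac{\pi(z)}{\varphi(q)}\Big|.$$
We use the standard form of the Bombieri--Vinogradov theorem in which a possible exceptional modulus has been removed; see \cite[proof of Theorem 3.2]{May2} or \cite[proof of Lemma 7.2]{FGKMT}.

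\begin{lemma}\label{BV}
There is an absolute constant $c_0>0$ such that for every large $N$ one can find $B$, equal to $1$ or to a prime, with
$$\sum_{\substack{q\leq N^{1/3}\\ (q,B)=1}}E(q)\ll N\exp(-c_0\sqrt L).$$
\end{lemma}

With this $B$, set
$$W=\prod_{\substack{p\leq L^{1/4}\\ p\neq B}}p,\qquad V=\operatorname{lcm}\Big(B,\prod_{p\leq L^2}p\Big).$$
Then $W\mid V$, and the estimates of Chebyshev and Mertens give
\begin{equation}\label{WV}
W=\exp(O(L^{1/4})),\qquad \frac{\varphi(W)}{W}\asymp\frac{\varphi(V)}{V}\asymp\frac1{\log L}.
\end{equation}
We shall fix a residue class modulo $W$ and sieve only by primes not dividing $V$. Ignoring the primes in between costs a constant factor. In return, every $q\leq N$ coprime to $V$ satisfies
\begin{equation}\label{rough}
\sum_{p\mid q}\frac1p\leq\frac1L,\qquad \frac{\varphi(q)}q\geq\frac12,
\end{equation}
since $q$ has at most $L$ prime factors, each larger than $L^2$.

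Let $\cH=\{h_1,\dots,h_k\}$ be an admissible set with
\begin{equation}\label{Hsize}
k\geq2,\qquad |h_j|\leq L^{1/10}\quad(1\leq j\leq k).
\end{equation}
In particular $k\leq3L^{1/10}$. As in \cite{BFT}, we choose a class $b\bmod W$ which removes all unwanted primes. To each integer $t\notin\cH$ with $|t|\leq L^{1/10}$ assign its own prime $p\mid W$ with $p>2L^{1/10}$, and require $b\equiv-t\bmod p$. There are enough such primes, and $b+h\equiv h-t\not\equiv0\bmod p$ for every $h\in\cH$. For the other primes dividing $W$, use admissibility to arrange that $p\nmid b+h$ for every $h\in\cH$. Thus $(b+h,W)=1$ for $h\in\cH$. Furthermore, if $N<n\leq 2N$ and $n\equiv b\bmod W$, then $n+t$ is composite for all the $t$ above, so that
\begin{equation}\label{consecutive}
\text{the primes in $n+\cH$ form a string of consecutive primes.}
\end{equation}
We write $\sum'$ for a sum over these $n$.

It is convenient to write the weights of \cite{May} directly in Selberg's diagonal form, that is, in terms of Ramanujan sums. For squarefree $r$ put
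$$\xi_r(n)=\prod_{p\mid r}\frac{1-p\,1_{p\mid n}}{p-1},$$
and note that
\begin{equation}\label{xiprime}
\xi_r(n)=1/\varphi(r)\qquad\text{when }(n,r)=1.
\end{equation}
Let $\cR$ be the set of $k$-tuples $\ur$ for which $|\ur|$ is squarefree, coprime to $V$ and at most $N^{1/10}$. Given $y:\cR\to\R$, extended by zero to all other tuples, define
$$w_y(n)=\sum_{\ur\in\cR}y_{\ur}\prod_{j=1}^k\xi_{r_j}(n+h_j),\qquad \|y\|^2=\sum_{\ur\in\cR}\frac{y_{\ur}^2}{\varphi(|\ur|)}.$$
The next lemma is proved in the appendix.

\begin{lemma}\label{meanvalue}
Suppose that $|y_{\ur}|\leq L^2$ for all $\ur$. Then
\begin{equation}\label{mv1}
\sideset{}{'}\sum_n w_y(n)^2=(1+o(1))\frac NW\|y\|^2+O\big(Ne^{-c_0\sqrt L/3}\big).
\end{equation}
If, in addition, $y$ is supported on tuples with $r_i=1$, then
\begin{equation}\label{mv2}
\sideset{}{'}\sum_n 1_{\cP}(n+h_i)\,w_y(n)^2=(1+o(1))\frac N{\varphi(W)L}\|y\|^2+O\big(Ne^{-c_0\sqrt L/3}\big).
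\end{equation}
\end{lemma}

\subsection{A uniform pair correlation estimate}
The essential point of the following lemma is that its constants do not depend on $k$. The profile $1/(1+Kt)$ used in the proof is taken from \cite{May}, and a uniform bound of the type \eqref{one} appears in \cite[Proposition 6.1]{May2}. For fixed $k$, a bound of the type \eqref{two} is proved in \cite[Lemmas 4.6 and 4.7]{BFM}.

\begin{lemma}\label{correlation}
There are absolute constants $c_1,C_1>0$ with the following property. Let $N$ be large and let $\cH$ be an admissible set satisfying \eqref{Hsize}. Then there is a probability measure $\PP$ on the integers $n\in(N,2N]$ with $n\equiv b\bmod W$ such that, for all $i\neq j$,
\begin{align}
\PP(n+h_i\in\cP)&\geq c_1\frac{\log k}{k},\label{one}\\
\PP(n+h_i\in\cP,\ n+h_j\in\cP)&\leq C_1\Big(\frac{\log k}{k}\Big)^2.\label{two}
\end{align}
\end{lemma}

\begin{proof}
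{\bf Sums in one variable.} Put
$$R=N^{1/30},\qquad A=\frac{\varphi(V)}V\log R\asymp\frac L{\log L},\qquad t_u=\frac{\log u}{\log R}.$$
For $q\leq N$ coprime to $V$ and $0\leq t\leq1$ we have
\begin{equation}\label{Mt}
\frac{At}2\leq\sum_{\substack{u\leq R^t\\ (u,Vq)=1}}\frac{\mu^2(u)}{\varphi(u)}\ll1+At.
\end{equation}
The lower bound follows from \eqref{rough} and the classical inequality
$$\sum_{\substack{u\leq z\\ (u,a)=1}}\frac{\mu^2(u)}{\varphi(u)}\geq\frac{\varphi(a)}a\log z$$
(see \cite{LR}). For the upper bound, majorise the sum by $\prod_{L^2<p\leq R^t}(1+1/(p-1))$ and use Mertens' theorem. Now let $f\geq0$ be non-increasing on $[0,1]$. Its level sets are initial intervals, so integrating \eqref{Mt} over them gives
\begin{equation}\label{fsum}
\frac A2\int_0^1f(t)\,dt\leq\sum_{\substack{u\leq R\\ (u,Vq)=1}}\frac{\mu^2(u)f(t_u)}{\varphi(u)}\ll f(0)+A\int_0^1f(t)\,dt.
\end{equation}

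Let $C_0\geq 10$ be an absolute constant, to be chosen shortly, and set
$$K=C_0k\log k,\qquad g(t)=\frac1{1+Kt},\qquad S_\nu=\sum_{\substack{u\leq R\\ (u,V)=1}}\frac{\mu^2(u)g(t_u)^\nu}{\varphi(u)}\quad(\nu=1,2).$$
For large $N$ we have $K\leq A$. Since $\int_0^1g=K^{-1}\log(1+K)$ and $\int_0^1g^2=(1+K)^{-1}$, it follows from \eqref{fsum} that
\begin{equation}\label{S12}
S_1\ll\frac{A\log K}K,\qquad S_2\asymp\frac AK,
\end{equation}
with constants independent of $C_0$. The term $u=1$ shows that $S_2\geq1$.

\medskip
{\bf The measure.} Let $u_1,\dots,u_k$ be independent random integers, each taking a squarefree value $u\leq R$ coprime to $V$ with probability $g(t_u)^2/(\varphi(u)S_2)$. As $tg(t)\leq1/K$, the expected value of $t_{u_1}+\dots+t_{u_k}$ is at most
$$\frac{kS_1}{KS_2}\ll\frac{k\log K}K\ll\frac{\log C_0}{C_0}.$$
Fix $C_0$ so that this expected value is at most $1/8$. By Markov's inequality, $u_1\cdots u_k\leq R^{1/2}$ with probability at least $3/4$. Since $g$ decreases, a given prime $p$ divides $u_j$ with probability at most $1/(p-1)$. Hence the probability that two of the $u_j$ have a common prime factor is at most $k^2\sum_{p>L^2}(p-1)^{-2}=o(1)$. Therefore
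\begin{equation}\label{half}
u_1\cdots u_k\text{ is squarefree and at most }R^{1/2}\text{ with probability at least }1/2.
\end{equation}
The same is then true of the product of any $k-1$ of the $u_j$.

For $\ur\in\cR$ define
$$y_{\ur}=1_{|\ur|\leq R}\prod_{l=1}^kg(t_{r_l}).$$
By \eqref{half} we have $S_2^k/2\leq\|y\|^2\leq S_2^k$. So \eqref{mv1} and \eqref{WV} give
$$Z:=\sideset{}{'}\sum_nw_y(n)^2\asymp\frac NWS_2^k.$$
We let $\PP$ give mass $w_y(n)^2/Z$ to $n$. By \eqref{WV} and $S_2\geq1$, the $O$-terms in Lemma \ref{meanvalue} are $O(Z/L)$. They are negligible in what follows, because $1/L=o((\log k/k)^2)$.

\medskip
{\bf One prime.} If $r_i=1$, write $\ur[u]$ for the tuple obtained by placing $u$ in position $i$, and put
$$y^{(i)}_{\ur}=\sum_u\frac{y_{\ur[u]}}{\varphi(u)}.$$
Set $y^{(i)}_{\ur}=0$ if $r_i\neq1$. Then $0\leq y^{(i)}_{\ur}\leq S_1\leq L^2$. When $n+h_i$ is prime, \eqref{xiprime} shows that $w_y(n)=w_{y^{(i)}}(n)$.

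Suppose that $\ur\in\cR$, $r_i=1$ and $|\ur|\leq R^{1/2}$. Applying \eqref{fsum} with $q=|\ur|$ and $f=g\,1_{[0,1/2]}$, we obtain
$$y^{(i)}_{\ur}\gg\frac{A\log K}K\prod_{l\neq i}g(t_{r_l}).$$
Hence $\|y^{(i)}\|^2\gg(A\log K/K)^2S_2^{k-1}$, by \eqref{half} for $k-1$ variables. Now \eqref{mv2}, \eqref{WV} and \eqref{S12} yield
$$\PP(n+h_i\in\cP)\gg\frac W{\varphi(W)L}\Big(\frac{A\log K}K\Big)^2\frac1{S_2}\gg\frac{(\log K)^2}K\gg\frac{\log k}k.$$
This is \eqref{one}.

\medskip
{\bf Two primes.} For $\ur\in\cR$ with $r_i=r_j=1$ and $|\ur|\leq R$, write $\ur[u,v]$ for the tuple with $u,v$ placed in positions $i,j$, and put
$$y^{(i,j)}_{\ur}=\sum_{u,v}\frac{y_{\ur[u,v]}}{\varphi(u)\varphi(v)}\leq S_1^2\prod_{l\neq i,j}g(t_{r_l}).$$
Let $\mathcal U(\ur)$ be the set of pairs $u,v\leq R$ for which $uv|\ur|$ is squarefree and coprime to $V$. Two applications of \eqref{Mt} give
$$U(\ur):=\sum_{(u,v)\in\mathcal U(\ur)}\frac1{\varphi(u)\varphi(v)}\geq\frac{A^2}4.$$
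We spread each coefficient evenly over $\mathcal U(\ur)$. That is, we define
$$z_{\ur[u,v]}=\frac{y^{(i,j)}_{\ur}}{U(\ur)}\qquad\text{for }(u,v)\in\mathcal U(\ur),$$
and let $z$ vanish on all other tuples. Since $R^3=N^{1/10}$, the function $z$ is supported on $\cR$. Also $0\leq z\leq4S_1^2/A^2\ll1$.

If $n+h_i$ and $n+h_j$ are both prime, then \eqref{xiprime} gives
$$w_z(n)=\sum_{\ur}y^{(i,j)}_{\ur}\prod_{l\neq i,j}\xi_{r_l}(n+h_l)=w_y(n).$$
The probability in \eqref{two} is therefore at most $Z^{-1}\sum'w_z(n)^2$. Finally,
$$\|z\|^2=\sum_{\ur}\frac{(y^{(i,j)}_{\ur})^2}{\varphi(|\ur|)\,U(\ur)}\leq\frac{4S_1^4S_2^{k-2}}{A^2}.$$
By \eqref{mv1} and \eqref{S12}, that probability is
$$\ll\frac{S_1^4}{A^2S_2^2}+\frac1L\ll\frac{(\log K)^4}{K^2}\ll\Big(\frac{\log k}k\Big)^2.\qedhere$$
\end{proof}

\section{Long monotone runs}\label{runsection}
In this section we prove Theorem \ref{main}. We first show that any large set of shifts contains many primes with probability bounded away from zero. This use of the Cauchy--Schwarz inequality follows Benatar \cite[Section 4]{Ben}, where it is applied to the event that a set of shifts contains at least one prime.

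\begin{lemma}\label{occupied}
There is an absolute constant $\kappa>0$ such that the following holds in the setting of Lemma \ref{correlation}. Let $\cB\subset\cH$, let $Y$ be the number of primes in $n+\cB$, and let $T\geq1$ satisfy $c_1|\cB|(\log k)/k\geq2T$. Then
$$\PP(Y\geq T)\geq\kappa.$$
\end{lemma}

\begin{proof}
Put $\alpha=\E Y$. By \eqref{one} we have $\alpha\geq c_1|\cB|(\log k)/k\geq2T$. By \eqref{two},
$$\E Y^2\leq\alpha+C_1\Big(\frac{|\cB|\log k}k\Big)^2\leq\Big(1+\frac{C_1}{c_1^2}\Big)\alpha^2.$$
On the other hand,
$$\frac\alpha2\leq\alpha-T\leq\E(Y1_{Y\geq T})\leq(\E Y^2)^{1/2}\,\PP(Y\geq T)^{1/2}.$$
The lemma follows with $\kappa=\frac14(1+C_1/c_1^2)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N=x/3$. Let $C_2$ be a large absolute integer constant, and put
$$s=\big\lceil e^{2(m+1)/c_1}\big\rceil,\qquad M=C_2m^2,\qquad k=Ms,\qquad\Lambda=2\lceil\lambda\rceil.$$
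Since $\log k\ll m+\log C_2$, we may fix $C_2$ so that
\begin{equation}\label{birthday}
\frac{C_1(\log k)^2}M<\kappa\qquad\text{for every }m\geq2.
\end{equation}
Define the cells
$$\cH_\nu=\big\{4(s\Lambda^\nu+j)^2:\ 1\leq j\leq s\big\}\qquad(1\leq\nu\leq M),$$
and let $\cH$ be their union. We have $\cH_\nu\subset(4s^2\Lambda^{2\nu},16s^2\Lambda^{2\nu}]$. Thus the cells are disjoint, $|\cH|=k$, and
\begin{equation}\label{ratio}
h'>\frac{\Lambda^2}4h\geq(\lambda+1)h\qquad\text{whenever }h\in\cH_\nu,\ h'\in\cH_{\nu'},\ \nu<\nu'.
\end{equation}
The set $\cH$ consists of even squares, so it is admissible. Its largest element is at most
$$16s^2\Lambda^{2M}=\exp\big(O(m^2\log\lambda)\big).$$
By \eqref{range} this is at most $L^{1/10}$ if $c$ is small enough. Hence \eqref{Hsize} holds and Lemma \ref{correlation} applies.

We have $c_1\log k\geq2(m+1)$. By Lemma \ref{occupied} with $\cB=\cH$, the set $n+\cH$ contains at least $m+1$ primes with probability at least $\kappa$. By \eqref{two} and \eqref{birthday}, the probability that some $n+\cH_\nu$ contains two primes is at most
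$$Ms^2\cdot C_1\Big(\frac{\log k}k\Big)^2=\frac{C_1(\log k)^2}M<\kappa.$$
So there is an $n\in(N,2N]$ with $n\equiv b\bmod W$ for which $n+\cH$ contains at least $m+1$ primes, no two of them in the same cell. These primes lie in $[x/4,x]$, and they are consecutive by \eqref{consecutive}. If $n+h<n+h'<n+h''$ are three successive ones, then \eqref{ratio} gives
$$h''-h'>\lambda h'>\lambda(h'-h).$$
This proves (i). The same argument applied to the admissible set $-\cH$ produces the gaps in the opposite order, which proves (ii). Taking $\lambda=2$ and $m$ as large as \eqref{range} permits, we obtain \eqref{sqrtbound}.
\end{proof}

\section{A note on the order of consecutive gaps}\label{patternsection}
In this section we prove Proposition \ref{patterns}. Here the set $\cH$ is fixed and $N$ tends to infinity.

\subsection{The configuration}
Fix an integer $J>1/\kappa$, and then an integer $s$ so large that $k=Js$ satisfies $c_1(\log k)/J\geq8$. Put $D=4^{s+1}$ and $v_j=k!\,D^{2j}$, and let $\cH$ be the union of the blocks
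$$\cB_j=\big\{v_j(D+4^\nu):\ 1\leq\nu\leq s\big\}\qquad(1\leq j\leq J).$$
All $k$ shifts are multiples of $k!$, so $\cH$ is admissible.

Consider the gaps between successive primes of $n+\cH$. We call such a gap \textsl{internal} to block $j$ if both endpoints lie in $n+\cB_j$, and the \textsl{entry gap} of block $j$ if only its right endpoint does. The shifts in the blocks before $\cB_j$ are positive and smaller than $2Dv_{j-1}<v_j$. This gives the first two of the following facts, and the third is clear from the spacing of the powers of $4$.
\begin{itemize}
\item[(a)] A gap with both endpoints in blocks before the $j$-th is smaller than $v_j$.
\item[(b)] The entry gap of block $j$ is larger than $Dv_j/2$.
\item[(c)] The gaps internal to block $j$ lie in $(v_j,Dv_j/4)$ and increase strictly from left to right.
\end{itemize}

\subsection{Proof of Proposition \ref{patterns}}
Let $N$ be large. By Lemma \ref{occupied}, each $n+\cB_j$ contains at least four primes with probability at least $\kappa$. The expected number of blocks with this property is at least $J\kappa>1$. Hence there are $n\in(N,2N]$ with $n\equiv b\bmod W$ and indices $i<j$ such that $n+\cB_i$ and $n+\cB_j$ each contain at least four primes. By \eqref{consecutive}, the gaps considered above are gaps between consecutive primes.

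Let $\delta_2$ be the entry gap of block $j$, let $\delta_1$ be the gap before it, and let $\delta_3,\delta_4,\delta_5$ be the three gaps after it. Both endpoints of $\delta_1$ lie in earlier blocks, and $\delta_3,\delta_4,\delta_5$ are internal to block $j$. By (a)--(c),
$$\delta_1<\delta_3<\delta_4<\delta_5<\delta_2.$$
These five gaps exhibit the sign patterns $(+,-,+)$ and $(-,+,+)$. Their three consecutive triples have the relative orders $132$, $312$ and $123$.

Next let $j'\leq j$ be the first index after $i$ such that $n+\cB_{j'}$ contains at least two primes. The gaps from the first prime of block $i$ to the first prime of block $j'$ consist of at least three gaps internal to block $i$, followed by at least one entry gap. They increase strictly, by (a)--(c). The next gap is internal to block $j'$, so it is smaller than its predecessor. This exhibits the patterns $(+,+,+)$ and $(+,+,-)$.

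Finally, repeat the argument with $-\cH$, which reverses the order of the gaps. Reversal turns a pattern $(\epsilon_1,\epsilon_2,\epsilon_3)$ into $(-\epsilon_3,-\epsilon_2,-\epsilon_1)$. We obtain the remaining patterns
$$(-,+,-),\qquad(-,-,+),\qquad(-,-,-),\qquad(+,-,-),$$
and the remaining orders $231$, $213$ and $321$. As $N$ was an arbitrary large number, each pattern and each order occurs infinitely often.\hfill$\square$

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}
Here we prove Lemma \ref{meanvalue}. We first compare each sum with an average over residue classes, and then show that the resulting quadratic form is almost diagonal.

\subsection*{Passing to residue classes}
Since $\xi_r(n)=\varphi(r)^{-1}\sum_{a\mid(r,n)}\mu(a)a$, we may write
$$w_y(n)=\sum_{\substack{\ua\in\cR\\ a_j\mid n+h_j\ \forall j}}\rho_{\ua},\qquad \rho_{\ua}=\mu(|\ua|)\,|\ua|\sum_{\substack{\ur\in\cR\\ a_j\mid r_j\ \forall j}}\frac{y_{\ur}}{\varphi(|\ur|)}.$$
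By \eqref{rough},
\begin{equation}\label{rhobound}
|\rho_{\ua}|\leq2L^2\Big(\sum_{u\leq N}\frac1{\varphi(u)}\Big)^k\leq L^{O(k)}.
\end{equation}
Expand the square $w_y(n)^2$. A pair $\ua,\ue$ imposes the conditions $[a_j,e_j]\mid n+h_j$ for all $j$, where the brackets denote the least common multiple. No prime larger than $L^2$ divides a difference of two distinct shifts. So the conditions are compatible exactly when the numbers $[a_j,e_j]$ are pairwise coprime, and they then determine one class modulo $q=\prod_j[a_j,e_j]$. This modulus is squarefree, coprime to $V$ and at most $N^{1/5}$. Each $q$ arises from at most $(3k)^{\omega(q)}$ pairs.

In \eqref{mv1}, a compatible pair is counted $N/(Wq)+O(1)$ times. By \eqref{rhobound}, the total error is at most
$$L^{O(k)}N^{1/5}\prod_{p\leq N}\Big(1+\frac{3k}p\Big)=L^{O(k)}N^{1/5},$$
which is acceptable.

In \eqref{mv2} only pairs with $a_i=e_i=1$ occur. The class of $n+h_i$ modulo $Wq$ is then reduced, because $(b+h_i,W)=1$ and $n+h_i\equiv h_i-h_j\not\equiv0\bmod p$ for $p\mid[a_j,e_j]$. A compatible pair is thus counted
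$$\frac{\Pi}{\varphi(W)\varphi(q)}+O(E(Wq))$$
times, where $\Pi=\pi(2N+h_i)-\pi(N+h_i)=(1+o(1))N/L$. We have $Wq\leq N^{1/3}$ and $(Wq,B)=1$, and trivially $E(Wq)\ll N/\varphi(q)$. By the Cauchy--Schwarz inequality and Lemma \ref{BV}, the total error is at most
$$L^{O(k)}\Big(N\sum_{q\leq N}\frac{\mu^2(q)(3k)^{2\omega(q)}}{\varphi(q)}\Big)^{1/2}\big(Ne^{-c_0\sqrt L}\big)^{1/2}\leq L^{O(k^2)}Ne^{-c_0\sqrt L/2}.$$
This is acceptable because $k^2\log L=o(\sqrt L)$.

Let $Q$ be the product of the primes $p\leq N$ not dividing $V$. Write $\mathcal M_0$ for the mean over all classes $n\bmod Q$, and $\mathcal M_i$ for the mean over the classes with $(n+h_i,Q)=1$. The class determined by a compatible pair has density $1/q$ under $\mathcal M_0$. When $a_i=e_i=1$ it has density $1/\varphi(q)$ under $\mathcal M_i$. The main terms in \eqref{mv1} and \eqref{mv2} are therefore, respectively,
\begin{equation}\label{mainterms}
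\frac NW\,\mathcal M_0(w_y^2)\qquad\text{and}\qquad\frac\Pi{\varphi(W)}\,\mathcal M_i(w_y^2).
\end{equation}

\subsection*{The quadratic form}
Let $\mathcal M$ be either mean. It remains to show that
\begin{equation}\label{diagonal}
\mathcal M(w_y^2)=\big(1+O(k/L)\big)\|y\|^2.
\end{equation}
In the case $\mathcal M=\mathcal M_i$ we omit the index $i$ throughout, as we may because $y$ is supported on $r_i=1$.

For $p\mid Q$ put $f_{p,0}=1$ and $f_{p,j}=\xi_p(n+h_j)$, and let $G_p(j,l)=\mathcal M(f_{p,j}f_{p,l})$. The events $p\mid n+h_j$ are mutually exclusive. Each has density $\theta$, where $\theta=1/p$ under $\mathcal M_0$ and $\theta=1/(p-1)$ under $\mathcal M_i$. For distinct non-zero $j,l$ we thus have
$$G_p(0,j)=\frac{1-p\theta}{p-1},\qquad G_p(j,j)=\frac{1-2p\theta+p^2\theta}{(p-1)^2},\qquad G_p(j,l)=\frac{1-2p\theta}{(p-1)^2},$$
while $G_p(0,0)=1$. Since $p\theta=1+O(1/p)$, it follows that for all $j,l$,
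\begin{equation}\label{local}
G_p(j,l)=\Delta_p(j,l)+O(p^{-2}),
\end{equation}
where $\Delta_p$ is the diagonal matrix with $\Delta_p(0,0)=1$ and $\Delta_p(j,j)=1/(p-1)$ for $j\neq0$.

Encode a tuple $\ur\in\cR$ by the labels $\ur(p)=j$ if $p\mid r_j$, and $\ur(p)=0$ if $p$ divides no $r_j$. By the Chinese remainder theorem,
$$\mathcal M(w_y^2)=\sum_{\ur,\us}y_{\ur}\,y_{\us}\,G(\ur,\us),\qquad G(\ur,\us)=\prod_{p\mid Q}G_p(\ur(p),\us(p)).$$
The corresponding product of the $\Delta_p$ is $\Delta(\ur,\us)=1_{\ur=\us}/\varphi(|\ur|)$. Insert \eqref{local}, expand the product, and extend the sum over $\us$ to all labellings of the primes dividing $Q$. For some absolute constant $C$ this gives
\begin{align*}
\sum_{\us}|G(\ur,\us)-\Delta(\ur,\us)|
&\leq\prod_{p\mid Q}\Big(\Delta_p(\ur(p),\ur(p))+\frac{Ck}{p^2}\Big)-\frac1{\varphi(|\ur|)}\\
&\leq\frac1{\varphi(|\ur|)}\Bigg(\prod_{p\mid r_1\cdots r_k}\Big(1+\frac{Ck}p\Big)\prod_{p>L^2}\Big(1+\frac{Ck}{p^2}\Big)-1\Bigg)
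\ll\frac{k}{L\,\varphi(|\ur|)},
\end{align*}
where the last step uses \eqref{rough}. The matrix $G-\Delta$ is symmetric and $|y_{\ur}y_{\us}|\leq(y_{\ur}^2+y_{\us}^2)/2$, so \eqref{diagonal} follows. Inserting \eqref{diagonal} into \eqref{mainterms} proves Lemma \ref{meanvalue}.\hfill$\square$

\end{document}
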